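# When is the Maddah-Ali–Tse bound tight? Delayed CSIT with fewer transmit than receive antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the broadcast channel with $M$ transmit antennas, $K$ receivers with $N$ antennas each, and delayed channel state information at the transmitter (CSIT). We determine its degrees-of-freedom (DoF) region for all $M\ge (K-1)N$. This settles the single-antenna case $M=K-1$ for every $K$, and closes the last open range, $2N<M<3N$, of the symmetric three-user channel. Imperfect delayed CSIT suffices. For $N=1$ and $2\le M\le K-2$, we prove that linear schemes stay strictly below the known outer bound. Thus linear schemes attain the Maddah-Ali–Tse bound if and only if $M=1$ or $M\ge K-1$.

## 1. Problem and results

### 1.1 Model

Receiver $k\in[K]=\{1,\dots,K\}$ observes
$$y_k(t)=H_k(t)x(t)+z_k(t),\qquad H_k(t)\in\mathbb C^{N\times M}.$$
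All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$, and the input has average power at most $P$. Each receiver wants an independent message. The DoF region is the closure of the set of limits $(R_k/\log P)_{k}$ of achievable rates as $P\to\infty$.

With *delayed CSIT*, the transmitter learns $H(t)=(H_k(t))_k$ at the end of slot $t$. With *delayed CSIT of quality $\beta>0$*, it learns only $G(t)$, where
$$H(t)=\sqrt{1-\sigma^2}\,G(t)+\sigma\tilde G(t),\qquad \sigma^2=P^{-\beta},$$
and $G,\tilde G$ are independent with i.i.d. $\mathcal{CN}(0,1)$ entries. The receivers know all channels and estimates.

Put
$$f(i)=\min\{iN,M\},\qquad L_K=\sum_{i=1}^K\frac1{f(i)}.$$

### 1.2 Previous results

The following bound is due to Maddah-Ali and Tse [2] for $N=1$, and to Vaze and Varanasi [3, Theorem 1] in general.

**Outer bound.** With delayed CSIT, every achievable DoF tuple satisfies
$$\sum_{i=1}^K\frac{d_{\pi(i)}}{f(i)}\le1\quad\text{for every permutation }\pi\text{ of }[K].\tag{1}$$
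In particular, the sum DoF is at most $K/L_K$.

Apart from the trivial case $M\le N$, this sum DoF was known to be achievable in three cases:

- $M\ge KN$ [2];
- $K=2$ [3];
- $K=3$ and $M\le2N$ [2, 4], where (1) is the whole region [3, Theorem 3].

For $N=1$ and $M<K$, Maddah-Ali and Tse solved $(M,K)=(2,3)$. Their general scheme [2, Theorem 4] does not meet the bound, and they left the problem open.

For $K=3$ and $2N<M<3N$, the best achievable values I know of are $12MN/(5M+7N)$, by Abdoli, Ghasemi and Khandani [4], and $12MN/(7M+2N)$ for $M<2.5N$, by Zhang et al. [5]; see also [6]. Both are below the bound.

Chen and Elia [1] showed that, for two users, sufficiently good imperfect delayed CSIT is as useful as perfect delayed CSIT.

### 1.3 New results

**Theorem 1.** Let $K\ge2$ and $M\ge(K-1)N$. The DoF region with delayed CSIT is the set of nonnegative tuples satisfying (1). The same holds with delayed CSIT of any quality
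$$\beta\ \ge\ \beta_K:=1-\frac1{(K-1)NL_K}.$$

Thus $K-1$ transmit antennas and $K$ single-antenna users have sum DoF exactly
$$\frac{K}{1+\frac12+\dots+\frac1{K-1}+\frac1{K-1}}.$$
Together with [3, Theorem 3], Theorem 1 gives the symmetric three-user region for all $M$ and $N$. For $2N<M<3N$, its sum DoF is $6MN/(3M+2N)$.

| $(K,M,N)$ | previous lower bound | exact sum DoF |
|---|---|---|
| $(3,5,2)$ | $40/13\approx3.077$ | $60/19\approx3.158$ |
| $(4,3,1)$ | $54/31\approx1.742$ | $24/13\approx1.846$ |
| $(5,4,1)$ | $320/157\approx2.038$ | $15/7\approx2.143$ |

For $K=2$ and $M>N$, $\beta_2=N/(\min\{M,2N\}+N)$ is the threshold of [1] without current CSIT.

The second result concerns linear schemes, in the sense of Lashgari, Avestimehr and Suh [7]. A *linear scheme* of length $n$ has a message vector $w=(w_1,\dots,w_K)$ with $w_k\in\mathbb C^{m_k}$. It sends $x(t)=V_tw$, where $V_t$ is any measurable function of $H(1),\dots,H(t-1)$. It is *decodable* at a channel realization if, for every $k$,
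$$H_k(t)V_tw=0\ \text{ for all }t\quad\Longrightarrow\quad w_k=0.$$
The *linear sum DoF* is the supremum of $\sum_km_k/n$ over schemes that are almost surely decodable.

**Theorem 2.** Let $N=1$ and $2\le M\le K-2$. The linear sum DoF is at most
$$\frac{K}{L_K+\dfrac1{30M^2(M-1)}}\ <\ \frac K{L_K}.$$
This holds even if decodability is required only with positive probability.

Proposition 4 below constructs a linear scheme meeting $K/L_K$ when $M\ge(K-1)N$. Time division handles $M=1$. We therefore obtain:

**Corollary.** For $N=1$, the linear sum DoF equals $K/L_K$ if and only if $M=1$ or $M\ge K-1$.

Theorem 1 places no restriction on the codes. Theorem 2 does not cover nonlinear codes.

### 1.4 Method and credit

To handle noise and imperfect delayed CSIT, we use the phase-Markov scheme of Chen and Elia [1], which builds on [2]. After each phase, the transmitter reconstructs what the receivers are missing, quantizes it, and superposes it on the next phase as common data. The receivers decode backwards.

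Our noiseless protocol allows reconstructed data to be addressed to a *coalition*. The data need only be a sum of pieces held by the coalition's members. The members never cooperate, but delayed CSIT tells the transmitter which piece each one holds. It can then compute a correction that serves smaller coalitions.

Lemma 2 with $a=1$ is the phase construction of [2]. Lemma 3 with $j=1$ and $M=2$ is the device used there for $(M,K)=(2,3)$. Section 3 is the construction of [1], applied to our protocol.

## 2. A noiseless protocol

In this section there is no noise and the delayed CSIT is perfect.

A *symbol* is a linear form in the input variables. A *protocol* has a fixed finite number of slots. In each slot, each antenna sends a symbol whose coefficients are measurable functions of the earlier channels.

Let $\mathcal Y_k$ be the span of the symbols observed by receiver $k$, and let $\mathcal Y_S=\sum_{k\in S}\mathcal Y_k$. A set $S$ *holds* the symbol $e$ if $e\in\mathcal Y_S$.

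For $1\le a\le b\le K$, an *$(a,b)$-protocol* has the same number of input symbols for each $b$-set $J\subseteq[K]$. It must ensure, almost surely, that every $a$-subset of $J$ holds every input symbol for $J$. Its *cost* is the number of slots divided by the total number of input symbols.

A $(1,1)$-protocol of cost $c$ is thus a linear scheme with sum DoF $1/c$.

We use three elementary facts.

- Repeating a protocol preserves its cost, so we may assume any divisibility we need.
- A protocol can be run on any symbols that the transmitter knows when it starts, even dependent ones, because linear identities survive substitution.
- Almost surely, every square submatrix of the $KN\times M$ matrix $H(t)$ is invertible.

**Lemma 1 (direct transmission).** There is an $(a,b)$-protocol of cost $1/f(a)$.

*Proof.* Send $f(a)$ symbols per slot on $f(a)$ antennas. Any $a$ receivers jointly have enough equations to solve for them. ∎

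**Lemma 2 (forwarding).** Let $a\le b<K$, and let $\mu$ be an integer with
$$aN<\mu\le\min\{M,(K-b+a)N\}.$$
An $(a,b+1)$-protocol of cost $c$ yields an $(a,b)$-protocol of cost
$$\frac1\mu+\Big(1-\frac{aN}\mu\Big)\frac{b+1-a}{b+1}\,c.$$

*Proof.* Send the symbols for each $b$-set $J$ on $\mu$ antennas, $\mu$ per slot. In each such slot, mark the observations of $\mu-aN$ of the $(K-b)N$ receive antennas outside $J$. An $a$-subset of $J$ that holds the marked observations has $\mu$ independent equations, and so holds all symbols of that slot.

Cycle through the choices of marked antennas, so that every pair $(J,l)$ with $l\notin J$ has the same number of marked observations.

For each $(b+1)$-set $J'$, arrange the marked observations into groups $(y_l)_{l\in J'}$, where $y_l$ was observed by $l$ in a slot for $J'\setminus\{l\}$. The transmitter can reconstruct all of them. For each group, it feeds the $b+1-a$ symbols
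$$\sum_{l\in J'}l^{\,p}\,y_l,\qquad p=0,\dots,b-a,$$
to the $(a,b+1)$-protocol, as symbols for $J'$.

An $a$-set $S\subseteq J'$ then holds these sums, as well as $y_l$ for $l\in S$. The remaining $b+1-a$ unknowns have an invertible Vandermonde coefficient matrix. Hence $S$ holds the whole group. It follows that every $a$-subset of $J$ holds all marked observations from the slots for $J$.

Per input symbol, we first use $1/\mu$ slots and mark $1-aN/\mu$ observations. Every $b+1$ marked observations produce $b+1-a$ new symbols. This gives the stated cost. ∎

The next lemma is the main step. It uses no slots of its own, so it needs no condition on $M$.

**Lemma 3 (shrinking a coalition).** Let $1\le j<K$. A $(j+1,j+1)$-protocol of cost $c$ and a $(j,j+1)$-protocol of cost $c'$ yield a $(j,j)$-protocol of cost
$$\frac{jc+c'}{j+1}.$$

*Proof.* Divide the input symbols into groups, with equally many groups for each $(j+1)$-set $J$. A group for $J$ consists of symbols $(e_k)_{k\in J}$, where $e_k$ is intended for $J\setminus\{k\}$.

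Fix $k_0\in J$. First use the $(j+1,j+1)$-protocol to make $J$ hold the $j$ differences $e_k-e_{k_0}$, $k\ne k_0$. When it ends, there are decompositions
$$e_k-e_{k_0}=\sum_{l\in J}y_{k,l},\qquad y_{k,l}\in\mathcal Y_l,$$
where we set $y_{k_0,l}=0$. The transmitter now knows all channels used so far. It can therefore compute such decompositions measurably, for example with a pseudoinverse. It forms the single symbol
$$z=e_{k_0}+\sum_{l\in J}y_{l,l}.$$
For each $k\in J$,
$$e_k-z=\sum_{l\in J}(y_{k,l}-y_{l,l})\ \in\ \mathcal Y_{J\setminus\{k\}},$$
because the term $l=k$ is zero.

Now send $z$ with the $(j,j+1)$-protocol. Each set $J\setminus\{k\}$ then holds $z$, and hence $e_k$. The $j+1$ input symbols have used $jc+c'$ slots. ∎

**Proposition 4.** Let $K\ge2$ and $M\ge(K-1)N$. For some integer $d\ge1$, there is a $(1,1)$-protocol that delivers $d$ symbols per user in $n=dL_K$ slots. Its last
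$$n_0=\frac{d}{(K-1)N}$$
slots only broadcast $Nn_0$ symbols to all receivers, and these symbols are determined before those slots begin.

*Proof.* Let $\xi_{a,b}$ be the $a$-th smallest element of a uniformly random $b$-subset of $[K]$. Define
$$p_{a,b}(i)=\Pr[\xi_{a,b}=i]=\frac{\binom{i-1}{a-1}\binom{K-i}{b-a}}{\binom Kb},\qquad \gamma(a,b)=\mathbb E\,\frac1{f(\xi_{a,b})}.$$
We show that there is an $(a,b)$-protocol of cost $\gamma(a,b)$ for all $a\le b$.

*Case $b=K$.* Here $\gamma(a,K)=1/f(a)$, and Lemma 1 applies.

*Case $a<b<K$.* We use downward induction on $b$. Put $m=K-b+a$. Then $m\le K-1$, so $mN\le M$. Both $\xi_{a,b}$ and $\xi_{a,b+1}$ are at most $m$, so $f(i)=iN$ on their supports.

The formula for $p_{a,b}$ gives
$$(m-i)\,p_{a,b}(i)=\frac{(K-b)(b+1-a)}{b+1}\,p_{a,b+1}(i).$$
Divide by $imN$ and sum over $i$:
$$\gamma(a,b)=\frac1{mN}+\frac{K-b}{m}\cdot\frac{b+1-a}{b+1}\,\gamma(a,b+1).$$
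This is the cost given by Lemma 2 with $\mu=mN$.

*Case $a=b=j<K$.* We use downward induction on $j$. Delete a uniformly random element from a uniformly random $(j+1)$-set. The result is a uniformly random $j$-set. Its maximum is the old maximum with probability $j/(j+1)$, and the old second largest element otherwise. This gives the classical order-statistics recurrence
$$\gamma(j,j)=\frac{j\,\gamma(j+1,j+1)+\gamma(j,j+1)}{j+1},$$
which is the cost given by Lemma 3.

Since $\gamma(1,1)=L_K/K$, delivering $Kd$ symbols takes $dL_K$ slots.

It remains to count the final broadcast symbols. Lemma 3 with $j=1$ produces $Kd/2$ symbols of type $(1,2)$. Lemma 2 forwards these through the types $(1,3),\dots,(1,K)$. The number of symbols of type $(1,K)$ is
$$\frac{Kd}2\prod_{b=2}^{K-1}\left(\frac{K-b}{K-b+1}\cdot\frac b{b+1}\right)=\frac d{K-1}.$$
Lemma 1 broadcasts them, $N$ per slot. No transmitted symbol depends on the channels in these slots, so we may place them last. ∎

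**Example.** Let $K=3$ and $2N\le M\le3N$. One symbol per user becomes one symbol of type $(3,3)$, half a symbol of type $(2,3)$, and $3/2$ symbols of type $(1,2)$. The total time is
$$\frac1M+\frac12\cdot\frac1{2N}+\frac32\cdot\frac5{6N}=\frac1N+\frac1{2N}+\frac1M=L_3.$$

## 3. Proof of Theorem 1

### Converse

For perfect delayed CSIT, the converse is (1).

For imperfect delayed CSIT, write $G=\sqrt{1-\sigma^2}\,H+\sigma G'$, where $G'=\sigma G-\sqrt{1-\sigma^2}\,\tilde G$ is independent of $H$. The estimates can therefore be simulated from $H$ and shared randomness. Shared randomness does not enlarge the capacity region, so (1) still holds.

### The symmetric point

Following [1], we remove the final broadcast slots and send their quantized content on top of the next phase. The argument includes perfect delayed CSIT as the case $\sigma=0$.

Take the protocol of Proposition 4 and put $n_1=n-n_0=\beta_Kn$. Call its first $n_1$ slots a *block*. Compute all its coefficients from $G$ in place of $H$.

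Let $V_t$ be the precoders in a block, and let $Zw$ be the vector of the $Nn_0$ broadcast symbols. For almost every $G$, there are matrices $D_k,D_k'$, measurable in $G$, such that
$$w_k=D_k\,\big(G_k(t)V_tw\big)_{t\le n_1}+D_k'\,Zw\qquad\text{for all }w.\tag2$$

Fix $\delta>0$ and $0<\theta<\beta_K$. Let $\mathcal G$ be the event that (2) holds and that all of $V_t,Z,D_k,D'_k$ have norm at most $C$. Choose $C$ so that $\Pr(\mathcal G)\ge1-\delta$. The law of $G$ does not depend on $P$, so neither does $C$.

Replace $V_t$ or $Z$ by zero whenever its norm exceeds $C$. This rule is causal. Constants in $O(\cdot)$ below do not depend on $P$.

**Encoding.** There are $s+1$ phases of $T$ blocks each, with independent random codebooks in each phase.

In each of the first $s$ phases, encode a fresh message for user $k$ into $T$ vectors $w_k\in\mathbb C^d$, one per block. The codebook entries are i.i.d. uniform on a centered square of area $P^\theta$. Then $\|V_tw\|^2$ and $\|Zw\|^2$ are $O(P^\theta)$.

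After each block, round the real and imaginary parts of $Zw$ to integers. Describing the result takes
$$Nn_0\theta\log P+O(1)\tag3$$
bits. The descriptions from one phase form a common message for the next phase. Encode that message with a codebook whose entries $c(t)$ are i.i.d. $\mathcal{CN}(0,\frac P{2M}I)$, and send
$$x(t)=c(t)+V_tw.$$
The first phase has no common message, and the last has no private messages. The power constraint holds for large $P$.

**Decoding the common messages.** Each receiver treats $H_k(t)V_tw+z_k(t)$ as noise. This noise has second moment $O(P^\theta)$ and is independent of the current common codeword. Under random coding, the resulting channel is memoryless from block to block.

Since $M\ge N$, the output entropy of a block, given the channels, is at least $Nn_1\log P-O(1)$. By the Gaussian maximum-entropy bound, the noise entropy is at most $Nn_1\theta\log P+O(1)$. The mutual information per block is therefore at least
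$$Nn_1(1-\theta)\log P-O(1).$$
Because $\theta<n_1/n$, we have $n_1(1-\theta)>n_0\theta$. So this mutual information exceeds (3) for large $P$, and every receiver decodes all common messages reliably as $T\to\infty$.

**Decoding the private messages.** For a given phase, receiver $k$ obtains the rounded vectors $Zw$ from the next phase. It subtracts $H_k(t)c(t)$ from its observations and divides by $\sqrt{1-\sigma^2}$. This leaves
$$G_k(t)V_tw+\frac{\sigma\tilde G_k(t)V_tw+z_k(t)}{\sqrt{1-\sigma^2}}.$$
Given $G$, the second term has second moment $O(\sigma^2P^\theta+1)=O(1)$.

Substituting into (2) gives an estimate $\hat w_k$ with
$$\mathbb E\big[\|\hat w_k-w_k\|^2\,\big|\,G\big]=O(1)\quad\text{uniformly on }\mathcal G.$$
The vector $w_k$ is independent of $G$ and has differential entropy $d\theta\log P$. Hence
$$I(w_k;\hat w_k\mid G)\ge(1-\delta)\,d\theta\log P-O(1).$$

With the correct common messages supplied, the channel $w_k\mapsto(\hat w_k,G)$ is memoryless across blocks under random coding. This rate per block is therefore achievable. A union bound accounts for errors in the common messages.

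Each user thus obtains DoF
$$\frac s{s+1}(1-\delta)\frac{d\theta}{n_1}.$$
Let $s\to\infty$, $\delta\to0$ and $\theta\uparrow\beta_K$. The limit is $d/n=1/L_K$.

### The whole region

For $2\le j\le K$, we have $M\ge(j-1)N$ and $\beta_j\le\beta_K$. So any $j$ users can each obtain DoF $1/L_j$. For $j=1$ this needs no CSIT.

Let $(d_1,\dots,d_K)$ be nonnegative and satisfy (1). Relabel so that $d_1\ge\dots\ge d_K$, and put $d_{K+1}=0$. Serve users $1,\dots,j$ for a fraction $(d_j-d_{j+1})L_j$ of the time. User $i$ obtains DoF $d_i$, and the fractions sum to
$$\sum_j(d_j-d_{j+1})L_j=\sum_i\frac{d_i}{f(i)}\le1.\qquad∎$$

## 4. Proof of Theorem 2

Here $N=1$, and we write $h_k(t)$ for the row vector $H_k(t)$.

Concatenating the $K$ cyclic relabelings of a scheme gives every user the same number of symbols. It preserves the sum DoF and a positive probability of decoding. So assume $m_k=d$ for all $k$, and put
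$$\Delta=n-dL_K,\qquad \varepsilon=M(M-1)\Delta,\qquad g=\frac{(K-M+1)d}M.$$
It suffices to prove
$$\varepsilon\ge\frac d{30M}.\tag4$$

The idea is that a scheme with $\Delta=0$ would need three disjoint sets of at least $d/(2M)$ slots each, inside a set of at most $d/M$ slots.

### 4.1 Notation and general position

For $S\subseteq[K]$ and $0\le t\le n$, define
$$\begin{aligned}
E_S&=\{w: w_k=0\text{ for all }k\in S\},\\
B_S(t)&=\{w\in E_S: h_k(\tau)V_\tau w=0\text{ for all }k\in S,\ \tau\le t\},\\
U_S(t)&=\{w\in E_S: V_\tau w=0\text{ for all }\tau\le t\}.
\end{aligned}$$
For $t\ge1$, put
$$\alpha_S(t)=\dim V_tU_S(t-1),\qquad \rho_S(t)=\dim V_tB_S(t-1).$$
Then $\alpha_S(t)\le\rho_S(t)\le M$.

The subspace $V_tB_S(t-1)$ is determined by the channels before slot $t$. So the following holds almost surely, for all $S$ and $t$.

**(G1)** The rows $h_k(t)$, $k\in S$, have rank $\min\{|S|,\rho_S(t)\}$ on $V_tB_S(t-1)$. Also, any $M$ rows of $H(t)$ are independent.

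Since $K\ge M+2$, we can choose a set $S_0$ of $M-2$ users disjoint from $\{1,2,3,4\}$. Put $S_i=S_0\cup\{i\}$ for $i=1,\dots,4$. Let $\ell_i(t)\subseteq\mathbb C^M$ be the common kernel of the rows of $H(t)$ indexed by $S_i$. By (G1), these are four distinct lines in one plane.

For distinct $i,j,k\in\{1,2,3,4\}$, define
$$\begin{aligned}
\Pi&=\{(x_i,x_j,x_k)\in(\mathbb C^M)^3: x_i+x_j+x_k=0\},\\
\lambda_t&=\Pi\cap\big(\ell_i(t)\times\ell_j(t)\times\ell_k(t)\big),\\
R_t&=\{(u_i,u_j,u_k)\in U_{S_i}(t)\times U_{S_j}(t)\times U_{S_k}(t): u_i+u_j+u_k=0\}.
\end{aligned}$$
Then $\dim\Pi=2M$ and $\dim\lambda_t=1$. The three components of a nonzero element of $\lambda_t$ are pairwise independent. Acting on each component, $V_t$ maps $R_{t-1}$ into $\Pi$ with kernel $R_t$.

The following also holds almost surely, for all $t$ and all such triples.

**(G2)** If $\lambda_t\subseteq V_tR_{t-1}$, then $V_tR_{t-1}=\Pi$.

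*Proof.* The space $V_tR_{t-1}$ is determined by earlier channels, while $\lambda_t=\lambda(H(t))$ depends only on the current one. So it suffices to show that, for a fixed proper subspace $I\subset\Pi$, we have $\lambda(H)\not\subseteq I$ for almost every $H$.

Let $H$ be in general position, and let $(x_i,x_j,x_k)$ span $\lambda(H)$. Since $x_i$ and $x_j$ are independent, the linear map $Q\mapsto(Qx_i,Qx_j,Qx_k)$ sends the $M\times M$ matrices onto $\Pi$. Hence, for almost every invertible $Q$,
$$\lambda(HQ^{-1})=Q\lambda(H)\not\subseteq I.$$
By Fubini's theorem, some fixed invertible $Q$ has this property for almost every $H$. The bijection $H\mapsto HQ^{-1}$ preserves null sets, which proves the claim. ∎

Now fix one decodable realization at which (G1) and (G2) hold. Decodability has two consequences.

**(D1)** The map $w\mapsto(V_tw)_{t\le n}$ is injective.

**(D2)** If $h_k(t)V_tw=0$ for all $k\in S$ and all $t$, then $w\in B_S(n)$.

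### 4.2 The structure of a nearly tight scheme

For $i=1,\dots,4$, define
$$B_i=B_{S_i}(n),\qquad \mathcal A_i=\{t:\rho_{S_i}(t)>0\},\qquad \mathcal F_i=\{t:\alpha_{S_i}(t)=M\}\subseteq\mathcal A_i.$$

**Lemma 5.** For each $i$,
$$|\mathcal A_i|\ge g,\qquad |\mathcal A_i|-\dim B_i\le\varepsilon,\qquad |\mathcal A_i\setminus\mathcal F_i|\le\varepsilon.$$

*Proof.* We begin with the rank version of the standard proof of (1). By (G1),
$$r_S:=\dim E_S-\dim B_S(n)=\sum_t\min\{|S|,\rho_S(t)\}.$$

Let $|S|=j\ge1$ and $k\notin S$. By (D2), the observations of $S\cup\{k\}$, restricted to $E_S$, have rank $r_{S\cup\{k\}}+d$. Their kernel before slot $t$ lies in $B_S(t-1)$. So slot $t$ raises this rank by at most
$$\min\{j+1,\rho_S(t)\}\le\frac{j+1}j\min\{j,\rho_S(t)\}.$$
Summing over $t$ gives
$$\frac{r_{S\cup\{k\}}+d}{j+1}\le\frac{r_S}j.$$
Also $r_{\{k\}}+d\le n$, since a receiver has $n$ observations. Iterating up to $S=S_i$, which has $M-1$ elements, gives
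$$\frac{r_S}{M-1}\le n-d\sum_{l=1}^{M-1}\frac1l=g+\Delta.\tag5$$

By (D1), $\sum_t\alpha_S(t)=\dim E_S=Mg$. Each term is at most $M$ and vanishes outside $\mathcal A_i$. Hence $|\mathcal A_i|\ge g$.

Next,
$$\dim B_i=Mg-r_S=\sum_t\big(\alpha_S(t)-\min\{M-1,\rho_S(t)\}\big)\le|\mathcal F_i|,\tag6$$
because the summand equals $1$ on $\mathcal F_i$ and is at most $0$ elsewhere.

A slot in $\mathcal F_i$ contributes $M-1$ to $r_S$, and every other slot in $\mathcal A_i$ contributes at least $1$. Thus
$$r_S\ge|\mathcal A_i|+(M-2)|\mathcal F_i|\ge|\mathcal A_i|+(M-2)\dim B_i.$$
Using (5),
$$|\mathcal A_i|-\dim B_i\le r_S-(M-1)\dim B_i=Mr_S-M(M-1)g\le\varepsilon.$$
The third claim follows from this and (6). ∎

### 4.3 Counting triangles

For distinct $i,j,k\in\{1,2,3,4\}$, let
$$\Theta=\{(u_i,u_j,u_k)\in B_i\times B_j\times B_k: u_i+u_j+u_k=0\}.$$
The next lemma is the constraint from causality that (1) misses.

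**Lemma 6.** $\dim\Theta\le g-\dfrac d{2M}$.

*Proof.* Compute $\dim R_0$ one message block at a time. The blocks in $S_0$ contribute $0$. The blocks $i,j,k$ contribute $d$ each. The remaining $K-M-1$ blocks contribute $2d$ each. Hence
$$\dim R_0=(2K-2M+1)d=2Mg-d.$$

We have $\Theta\subseteq R_0$, and $R_n=0$ by (D1). The map $V_t$ sends $\Theta\cap R_{t-1}$ into the line $\lambda_t$, with kernel $\Theta\cap R_t$. Its image therefore equals $\lambda_t$ in exactly $\dim\Theta$ slots.

In each of these slots, (G2) gives $\dim R_{t-1}-\dim R_t=2M$. Hence $2M\dim\Theta\le2Mg-d$. ∎

**Lemma 7.** For distinct $i,j,k\in\{1,2,3,4\}$,
$$|\mathcal A_i\cap\mathcal A_j|\le g-\frac d{2M}+2\varepsilon,\qquad |(\mathcal A_i\cap\mathcal A_j)\setminus\mathcal A_k|\le2\varepsilon.$$

*Proof.* If $u\in B_i$, then $V_tu\in\ell_i(t)$ for all $t$, and $V_tu=0$ for $t\notin\mathcal A_i$. By (D1) and Lemma 5, the map $u\mapsto(V_tu)_t$ therefore embeds $B_i$ in $\bigoplus_{t\in\mathcal A_i}\ell_i(t)$ with codimension at most $\varepsilon$. The same holds for $j$.

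Let $\mathcal T\subseteq\mathcal A_i\cap\mathcal A_j$. Consider the sequences
$$\big(x_i(t),x_j(t),x_k(t)\big)_{t\le n}$$
that lie in $\lambda_t$ for $t\in\mathcal T$ and are zero for other $t$. They form a space of dimension $|\mathcal T|$.

Let $\Lambda$ be the subspace on which
$$x_i(t)=V_tu_i\quad\text{and}\quad x_j(t)=V_tu_j\quad\text{for all }t,$$
for some $u_i\in B_i$ and $u_j\in B_j$. The two codimension bounds give
$$\dim\Lambda\ge|\mathcal T|-2\varepsilon.$$

For an element of $\Lambda$, put $u_k=-u_i-u_j$. Then $V_tu_k=x_k(t)\in\ell_k(t)$ for all $t$, so $u_k\in B_k$ by (D2). Thus $\Lambda$ embeds in $\Theta$. Taking $\mathcal T=\mathcal A_i\cap\mathcal A_j$ and applying Lemma 6 proves the first inequality.

Now take $\mathcal T=(\mathcal A_i\cap\mathcal A_j)\setminus\mathcal A_k$. For $t\in\mathcal T$ we have $x_k(t)=V_tu_k=0$, because $u_k\in B_k$ and $t\notin\mathcal A_k$. A nonzero element of $\lambda_t$ has no zero component. Hence $\Lambda=0$, which proves the second inequality. ∎

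### 4.4 Completing the proof

For $j=2,3,4$, put $\mathcal P_j=\mathcal A_j\setminus\mathcal A_1$. Lemmas 5 and 7 give
$$|\mathcal P_j|\ge\frac d{2M}-2\varepsilon,\qquad |\mathcal P_j\cap\mathcal P_k|\le2\varepsilon\quad(j\ne k).$$
By inclusion–exclusion,
$$|\mathcal P_2\cup\mathcal P_3\cup\mathcal P_4|\ge\frac{3d}{2M}-12\varepsilon.\tag7$$

For an upper bound, let
$$q_t=\dim U_{S_0}(t)-\dim U_{S_1}(t).$$
This is the dimension of the projection of $U_{S_0}(t)$ onto the block $w_1$. It is therefore nonnegative and nonincreasing, with $q_0=d$. Moreover,
$$q_{t-1}-q_t=\alpha_{S_0}(t)-\alpha_{S_1}(t).$$

Suppose $t\in\mathcal F_j\setminus\mathcal A_1$ for some $j\in\{2,3,4\}$. Then $\alpha_{S_0}(t)\ge\alpha_{S_j}(t)=M$ and $\alpha_{S_1}(t)=0$, so $q$ drops by $M$ at slot $t$. There are at most $d/M$ such slots in total.

Every other slot in $\mathcal P_2\cup\mathcal P_3\cup\mathcal P_4$ lies in one of the three sets $\mathcal A_j\setminus\mathcal F_j$. By Lemma 5,
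$$|\mathcal P_2\cup\mathcal P_3\cup\mathcal P_4|\le\frac dM+3\varepsilon.\tag8$$

Together, (7) and (8) give $d/(2M)\le15\varepsilon$. This is (4), and Theorem 2 follows. ∎

## 5. What remains open

For $N=1$ and $2\le M\le K-2$, we have not determined the exact linear sum DoF. Nor have we decided whether nonlinear codes can attain (1) in that range.

Lemmas 1–3 still give schemes there. For example, take $(M,K)=(3,5)$. Lemmas 1 and 2, with the largest allowed $\mu$, give costs $92/135$, $73/180$ and $1/3$ for the types $(1,2)$, $(2,3)$ and $(3,3)$. Two applications of Lemma 3 then give linear sum DoF $360/187\approx1.925$. The scheme of [2, Theorem 4] gives $405/227\approx1.784$, and Theorem 2 shows that linear schemes cannot approach the outer bound of $2$.
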